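\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}

\title[A short proof of the classification of conformal gradient solitons]{A short proof of the classification of complete conformal gradient solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tashiro's classification of complete conformal gradient solitons, including the refinements for nonnegative Ricci tensor due to Catino, Mantegazza and Mazzieri. The warped product structure, the behavior at the critical points and the curvature inequality all come from one formula for the Jacobi fields along the geodesics normal to a level set. Neither a local theory of critical points nor a continuation argument is needed.
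\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C18, 53C22, 53C24, 53C25}

\section{Introduction}

Let $(M^n,g)$ be a connected, complete Riemannian manifold of dimension $n\geq 2$. We say that it is a {\em conformal gradient soliton} when some nonconstant smooth function $f$, the {\em potential}, has pure trace Hessian, that is,
\begin{equation}\label{sol}
\nabla_Y\nabla f\,=\,\varphi\,Y\qquad\text{for every tangent vector }Y.
\end{equation}
Here $\varphi=\Delta f/n$, and $\varphi$ is not assumed to be a function of $f$.

These manifolds were classified by Tashiro~\cite{tashiro}. Catino, Mantegazza and Mazzieri~\cite[Theorem~1.1]{cmm} shortened his argument and sharpened the conclusion when $\Ric\geq0$. The purpose of this note is to give a simpler proof of their theorem.

Near a regular point of $f$, equation~\eqref{sol} easily makes $g$ a warped product, as was known to Brinkmann~\cite{brinkmann}; see also Cheeger and Colding~\cite{cc}. The work lies in showing that each end of this product at finite distance closes up at a single point, that the fiber is then a round sphere, and that no part of $M^n$ is left over. Tashiro's argument, as presented by Jauregui and Wylie~\cite[Section~2]{jw}, relies on a second local theorem, which says that critical points are nondegenerate and have rotationally symmetric neighborhoods, and then patches the two local models together. In~\cite{cmm} the fiber is identified by combining the curvature formulas for warped products with an expansion of $g$ in normal coordinates. Cao, Sun and Zhang~\cite{csz}, who treat Yamabe solitons, appeal instead to the smoothness criterion in~\cite[Lemma~9.114]{besse}. Wu and Ye~\cite{wuye} first assume that $\varphi$ is a function of $f$. They compute the Jacobi fields issuing from a critical point, obtain the global product from a gradient flow by an open--closed argument, and then extend their results to general~$\varphi$. Other treatments can be found in~\cite{maeta,os,petersen}.

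We replace these steps by a single computation. We follow the geodesics normal to a regular level set $\Sigma$ {\em for all time}, through whatever critical points they meet. Up to the first zero of $f'$, the Jacobi fields of this family are $f'$ times a parallel field. At that zero, their values show that the geodesics meet at one point. Their derivatives show that the arrival directions identify $\Sigma$, up to scale, with the unit tangent sphere at that point. This sphere is invariant under $v\mapsto -v$, so from then on the geodesics only revisit earlier level sets, and nothing is left over.

The closest precedent is~\cite[Sections~1.3--1.4]{wuye}. Identities~\eqref{grad} and~\eqref{jacobi} below, and the resulting collapse at a zero of $f'$, appear there for geodesics starting at a critical point, with $\varphi$ a function of $f$. What we add is that, when one starts from a regular level set, the same identities need no prior information on $\varphi$ or on the critical set, and yield the whole classification. Following parallel hypersurfaces through their focal sets is a familiar idea from the theory of isoparametric functions (see, for instance,~\cite{wang}). The changes of variable in Cases~1--3 are those of~\cite{cmm}, and the concavity argument is found in~\cite{csz,cmm}.

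The result to be proved is the following.

\begin{teo}[Tashiro; Catino--Mantegazza--Mazzieri]\label{main}
Let $(M^n,g)$ be a complete conformal gradient soliton with potential $f$, and let $\Sigma$ be any nonempty regular level set of $f$, with induced metric $g^\Sigma$. Then $f$ is a function of the signed distance $r$ from $\Sigma$. The set $U$ of all regular points of $f$ is the product of an open interval with $\Sigma$ and, once $f$ is multiplied by a suitable constant,
\begin{equation}\label{warped}
g\,=\,dr^2+f'(r)^2\,g^\Sigma\qquad\text{on }U.
\end{equation}
No larger neighborhood of $\Sigma$ has this form. There are at most two critical points, and their number determines the geometry as follows.
\begin{itemize}
\item[(1)] With no critical point, $M^n=(t_*,t^*)\times N^{n-1}$ and
$$
g\,=\,u(t)^2\,\big(dt^2+g^N\big),
$$
where $-\infty\leq t_*<t^*\leq+\infty$ and $(N^{n-1},g^N)$ is complete. When $g$ is locally conformally flat, $g^N$ has constant curvature.
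\smallskip
\item[(1')] With no critical point and $\Ric\geq0$, the soliton is isometric to a Riemannian product $\RR\times N^{n-1}$ with $\Ric^N\geq0$. When $g$ is also locally conformally flat, $g$ is flat or $N^{n-1}$ is a quotient of a round sphere.
\smallskip
\item[(2)] With exactly one critical point, the soliton is noncompact, rotationally symmetric and conformally diffeomorphic to an open Euclidean ball of radius $t^*\in(0,+\infty]$. Away from that point,
$$
g\,=\,v(t)^2\,\big(dt^2+t^2g^{\Sph^{n-1}}\big),\qquad 0<t<t^*.
$$
\item[(2')] With exactly one critical point and $\Ric\geq0$, one has $t^*=+\infty$, so the soliton is conformally diffeomorphic to $\RR^n$.
\smallskip
\item[(3)] With two critical points, the soliton is compact, rotationally symmetric and conformally diffeomorphic to $\Sph^n$. Away from these points,
$$
g\,=\,w(t)^2\,\big(dt^2+\sin^2(t)\,g^{\Sph^{n-1}}\big),\qquad 0<t<\pi.
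$$
\end{itemize}
The functions $u$, $v$, $w$ are smooth and positive.
\end{teo}

The proof occupies Section~\ref{s_proof}. Its structural part uses only Sard's theorem, the Hopf--Rinow theorem and the first properties of geodesics and Jacobi fields. Whitney's lemma on even functions serves to check that the conformal maps are smooth at the critical points. The theorems of Weyl--Schouten and Killing--Hopf enter only in the two statements on locally conformally flat metrics. Section~\ref{s_yamabe} recalls the application to Yamabe--type solitons.

\section{Proof of Theorem~\ref{main}}\label{s_proof}

Since $f$ is nonconstant, it has nonempty regular level sets by Sard's theorem. Let $\Sigma$ be a connected component of any one of them; it will turn out to be the only component. As $\Sigma$ is a closed subset of $M^n$, the metric $g^\Sigma$ is complete. For $x\in\Sigma$, let $\gamma_x:\RR\to M^n$ be the geodesic leaving $x$ with velocity $\nabla f/|\nabla f|$, and set
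$$
E:\RR\times\Sigma\to M^n,\qquad E(r,x)=\gamma_x(r),\qquad \Sigma_r=E(\{r\}\times\Sigma).
$$
Each $\xi\in T_x\Sigma$ gives two vector fields along $\gamma_x$ with initial value $\xi$: the Jacobi field $J_\xi(r)=dE_{(r,x)}(0,\xi)$ and the parallel field $P_\xi$. Primes denote (covariant) derivatives in $r$. By the symmetry of the connection, $J_\xi'$ is the covariant derivative of $\partial_rE=\gamma_x'$ in the direction $\xi$.

\medskip

{\bf The Jacobi fields.} By~\eqref{sol}, the derivative of $\nabla f$ along $\gamma_x$ is $\varphi\,\gamma_x'$. So the component of $\nabla f$ orthogonal to $\gamma_x'$ is parallel. It vanishes at $r=0$, hence for all $r$. On the other hand, $J_\xi$ is orthogonal to $\gamma_x'$ for all $r$, because this holds at $r=0$ and $\langle J_\xi,\gamma_x'\rangle'=\frac12\,\xi\big(|\partial_rE|^2\big)=0$. Therefore $df(J_\xi)=0$. Since $\Sigma$ is connected, $f(E(r,x))=F(r)$ for a smooth function $F$ on $\RR$. Writing $\rho=F'$, we have
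\begin{equation}\label{grad}
\nabla f\big(E(r,x)\big)\,=\,\rho(r)\,\gamma_x'(r)\qquad\text{for all }(r,x)\in\RR\times\Sigma.
\end{equation}
Scale $f$ so that $\rho(0)=1$, and let $I=(a,b)$ be the largest interval around $0$, possibly unbounded, on which $\rho>0$.

Now differentiate~\eqref{grad} and use~\eqref{sol}. The derivative in $r$ gives $\varphi\circ E=\rho'$. The derivative in the direction $\xi$ then gives $\rho'J_\xi=\rho\,J_\xi'$. Thus $J_\xi/\rho$ is parallel on $I$, that is,
\begin{equation}\label{jacobi}
J_\xi\,=\,\rho\,P_\xi\qquad\text{on }I.
\end{equation}
It follows that $E^*g=dr^2+\rho^2g^\Sigma$ on $I\times\Sigma$. Moreover, $E$ is injective there. Indeed, the value of $f$ at $E(r,x)$ determines $r$, then~\eqref{grad} determines the velocity $\gamma_x'(r)$, and this determines the geodesic and hence $x$. So $E$ maps the warped product $I\times\Sigma$ isometrically onto an open set $U\subset M^n$.

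Inserting~\eqref{jacobi} in the Jacobi equation, we also see that every plane containing $\gamma_x'$ has curvature $-\rho''/\rho$. In particular,
\begin{equation}\label{concave}
\Ric\geq0\quad\Longrightarrow\quad\rho\text{ is concave on }I.
\end{equation}

\medskip

{\bf The endpoints of $I$.} Let $c$ be a finite endpoint of $I$, if there is one. Then $\rho(c)=0$, and letting $r\to c$ in~\eqref{jacobi} and in its derivative gives
$$
J_\xi(c)=0,\qquad J_\xi'(c)=\rho'(c)\,P_\xi(c).
$$
A nonzero Jacobi field cannot vanish together with its derivative, so $\rho'(c)\neq0$. By the first equality, $E(c,\cdot)$ has zero differential, so $\Sigma_c$ is a single point $p_c$. The arrival directions therefore define a map into the unit sphere at this point,
$$
\nu_c:\Sigma\to\Sph^{n-1}\subset T_{p_c}M,\qquad\nu_c(x)=\gamma_x'(c).
$$
Its differential is $\xi\mapsto J_\xi'(c)$. By the second equality, $\nu_c$ is a local isometry for the metric $\rho'(c)^2g^\Sigma$. It is injective, because a geodesic is determined by its velocity at one time. It is onto, because $\Sigma$ is complete, so that the geodesics through a point $x$ are sent onto all the great circles through $\nu_c(x)$. Hence
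\begin{equation}\label{round}
\nu_c:\big(\Sigma,\rho'(c)^2g^\Sigma\big)\to\big(\Sph^{n-1},g^{\Sph^{n-1}}\big)\quad\text{is an isometry.}
\end{equation}
Since $E(c+s,x)=\exp_{p_c}(s\,\nu_c(x))$, we obtain
\begin{equation}\label{reflect}
\Sigma_{c+s}\,=\,\exp_{p_c}\big(s\,\Sph^{n-1}\big)\,=\,\Sigma_{c-s}\qquad\text{for all }s\in\RR.
\end{equation}

Take now any $q\in M^n$. A shortest geodesic from $\Sigma$ to $q$ exists and is normal to $\Sigma$, so $q\in\Sigma_r$ for some $r$ with $|r|=\mathrm{dist}(q,\Sigma)$. If an endpoint $c$ of $I$ lay strictly between $0$ and $r$, then~\eqref{reflect} would give $q\in\Sigma_{2c-r}$, which is impossible as $|2c-r|<|r|$. Thus $r$ belongs to the closure $\bar I$ of $I$ in $\RR$, and
$$
M^n\,=\,U\cup\{p_c:\ c\text{ is a finite endpoint of }I\}.
$$
As $F$ is strictly increasing on $\bar I$, the sets $\Sigma_r$ with $r\in\bar I$ are disjoint and are exactly the level sets of $f$. In particular $\Sigma$ is a whole level set, $r$ is the signed distance from it, $f=F(r)$, and~\eqref{warped} holds. By~\eqref{grad}, the critical points of $f$ are precisely the points $p_c$, one for each finite endpoint of $I$. So there are at most two, and $U$ is maximal because~\eqref{warped} degenerates at each of them. This proves the first part of the theorem.

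For the remaining statements we write
\begin{equation}\label{cylinder}
g\,=\,\rho^2\big(d\tau^2+g^\Sigma\big)\quad\text{on }U,\qquad\text{where}\quad\tau(r)=\int_0^r\frac{dz}{\rho(z)}\,.
\end{equation}

\medskip

{\bf Case 1: no critical point.} Here $I=\RR$ and $U=M^n$, so~\eqref{cylinder} is the required formula, with $N=\Sigma$, $t=\tau$ and $u=\rho\circ\tau^{-1}$.

The assertion on conformal flatness is classical, and we include its proof. Let $n\geq3$, since otherwise $N$ is a curve. If $g$ is locally conformally flat, so is the product $dt^2+g^N$. By the Weyl--Schouten theorem (see~\cite[Chapter~1]{besse}), the Weyl and Cotton tensors of the product vanish. In terms of its Schouten tensor $A$, this means that the curvature of the plane spanned by an orthonormal pair $e,e'$ is $A(e,e)+A(e',e')$, and that $\nabla A$ is totally symmetric. Put $\alpha=A(\partial_t,\partial_t)$. Planes containing $\partial_t$ have zero curvature, so $A(e,e)=-\alpha$ for every unit vector $e$ tangent to $N$. Hence all sectional curvatures of $N$ equal $-2\alpha$. This function is constant, because
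$$
e(\alpha)=(\nabla_eA)(\partial_t,\partial_t)=(\nabla_{\partial_t}A)(e,\partial_t)=0.
$$

\medskip

{\bf Case 1': no critical point, $\Ric\geq0$.} By~\eqref{concave}, $\rho$ is positive and concave on $\RR$, which forces $\rho\equiv1$. Thus $g=dr^2+g^N$ on $\RR\times N$, and the factor $N$ inherits the bound on the Ricci tensor. If $g$ is locally conformally flat, the constant curvature of $N$ is zero or positive. In the first case $g$ is flat. In the second, the complete manifold $N$ is a quotient of a round sphere by the Killing--Hopf theorem.

\medskip

{\bf Case 2: one critical point.} We first construct a conformal chart at an arbitrary finite endpoint $c$ of $I$, as it will also serve in Case~3. Put $\kappa=\rho'(c)$, which is positive if $c=a$ and negative if $c=b$, and define
$$
\Psi_c:U\cup\{p_c\}\to T_{p_c}M,\qquad\Psi_c\big(E(r,x)\big)=e^{\kappa\tau(r)}\,\nu_c(x),\qquad\Psi_c(p_c)=0.
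$$
By~\eqref{round}, this map is injective, and on $U$ it pulls the Euclidean metric back to $\kappa^2e^{2\kappa\tau}(d\tau^2+g^\Sigma)$, which is conformal to $g$.

It remains to examine $\Psi_c$ at $p_c$. By~\eqref{reflect}, $F(c+s)$ is even in $s$, so $\rho(c+s)$ is odd, with derivative $\kappa\neq0$ at $s=0$. Hence $\kappa/\rho(c+s)-1/s$ extends to a smooth odd function near $0$, and its primitives are even. A smooth even function of $s$ is a smooth function of $s^2$ (Whitney~\cite{whitney}). Therefore
$$
\kappa\,\tau(c+s)\,=\,\log|s|+h(s^2)
$$
for small $s$ with $c+s\in I$, where $h$ is smooth. In the normal coordinates $y=s\,\nu_c(x)$ at $p_c$, the map $\Psi_c$ thus reads $y\mapsto\mathrm{sgn}(\kappa)\,e^{h(|y|^2)}\,y$. This is smooth, and its differential at $0$ is a nonzero multiple of the identity. We conclude that $\Psi_c$ is a conformal diffeomorphism onto the open ball with center $0$ and radius $\sup_Ie^{\kappa\tau}$, and that $e^{\kappa\tau}\to0$ as $r\to c$.

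If $p_c$ is the only critical point, $\Psi_c$ is defined on all of $M^n$, which is therefore noncompact. With $t=e^{\kappa\tau}$ and $t^*=\sup_It$, formulas~\eqref{round} and~\eqref{cylinder} give
$$
g\,=\,\Big(\frac{\rho}{\kappa\,t}\Big)^2\big(dt^2+t^2g^{\Sph^{n-1}}\big),\qquad0<t<t^*.
$$
The conformal factor depends only on $t$, so the rotations of the ball are isometries of $g$.

\medskip

{\bf Case 2': one critical point, $\Ric\geq0$.} Replacing $f$ by $-f$ reverses $r$, so we may assume $I=(a,+\infty)$. By~\eqref{concave}, $\rho(r)\leq\kappa\,(r-a)$ on $I$. Hence $\tau(r)\to+\infty$ as $r\to+\infty$, that is, $t^*=+\infty$.

\medskip

{\bf Case 3: two critical points.} Now~\eqref{round} holds at both $a$ and $b$. Comparing diameters, we find $\rho'(a)=-\rho'(b)=:\kappa>0$. So $\nu_b\circ\nu_a^{-1}$ is an isometry between unit spheres. It extends to a linear isometry, and we may identify $T_{p_a}M$ and $T_{p_b}M$ with $\RR^n$ in such a way that $\nu_a=\nu_b=:\nu$. On $U$, the two charts are then
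$$
\Psi_a=e^{\kappa\tau}\nu,\qquad\Psi_b=e^{-\kappa\tau}\nu=\Psi_a/|\Psi_a|^2.
$$
Both have image $\RR^n$, since $\tau\to-\infty$ at $a$ and $\tau\to+\infty$ at $b$. Their domains cover $M^n$, and their transition map $y\mapsto y/|y|^2$ is that of the two stereographic projections of $\Sph^n$. Hence they glue to a conformal diffeomorphism $M^n\to\Sph^n$, and $M^n$ is compact. The polar angle $t=2\arctan e^{\kappa\tau}$ satisfies $dt=\kappa\sin(t)\,d\tau$, so~\eqref{cylinder} becomes
$$
g\,=\,\Big(\frac{\rho}{\kappa\sin t}\Big)^2\big(dt^2+\sin^2(t)\,g^{\Sph^{n-1}}\big),\qquad0<t<\pi.
$$
Again the factor depends only on $t$, so $g$ is rotationally symmetric. \qed

\section{Application to Yamabe--Type Solitons}\label{s_yamabe}

Let $n\geq3$, and let $\sigma_k$ be the $k$--th elementary symmetric function of the eigenvalues of the Schouten tensor of $g$. A {\em gradient $k$--Yamabe soliton} is a solution of~\eqref{sol} with $\varphi=2(n-1)(\sigma_k-\lambda)$, where $\lambda$ is a constant. For $k=1$ this reads $\varphi=R-\lambda$, with $R$ the scalar curvature, and defines the {\em gradient Yamabe solitons}. Since Theorem~\ref{main} places no restriction on $\varphi$, the results of~\cite[Section~3]{cmm} on noncompact solitons follow as they do there (for $k=1$, see also~\cite{csz}).

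\begin{cor}
A complete, noncompact gradient $k$--Yamabe soliton with nonconstant potential and $\Ric\geq0$ either splits isometrically as $\RR\times N^{n-1}$, or is rotationally symmetric and conformally diffeomorphic to $\RR^n$. The second alternative holds whenever $\Ric$ is positive definite somewhere.
\end{cor}

\begin{proof}
Noncompactness rules out case~(3) of Theorem~\ref{main}, which leaves~(1') and~(2'). In case~(1'), $\Ric(\partial_r,\partial_r)$ vanishes identically.
\end{proof}

\end{document}
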